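# A short proof of Lodh's theorem on elliptic modular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\equiv1 \pmod N$. Assuming partial semisimplicity of crystalline Frobenius, Lodh proved Tate's conjecture for the elliptic modular surface of level $N$ over $\mathbf F_p$, and showed that its Mordell–Weil group is $(\mathbf Z/N)^2$. We deduce both statements from one dimension count on holomorphic 2-forms. The proof uses no $p$-adic Galois representations, motives or newforms. It also shows that the Mordell–Weil statement needs no semisimplicity hypothesis.

## 1. The theorem

Let $N\ge3$ and let $p\equiv 1\pmod N$ be prime. Let $S$ be a connected component of $E(N)_{\mathbf F_p}$, where $E(N)\to X(N)$ is the universal generalized elliptic curve of level $N$. Write $F:S\to S$ for Frobenius, and put
$$H=H^2_{\rm cris}(S/\mathbf Z_p)\otimes\mathbf Q,\qquad \varphi=p^{-1}F^*.$$
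Partial semisimplicity is the hypothesis
$$\ker(\varphi-1)^2=\ker(\varphi-1)\quad\text{on }H.\tag{PS}$$

**Theorem.**

**(a)** *If (PS) holds, then Tate's conjecture holds for $S$. More precisely, the zero section and the components of the singular fibres span $H^{\varphi=1}$, and they span the Galois invariants of $H^2(S_{\overline{\mathbf F}_p},\mathbf Q_\ell(1))$ for every $\ell\neq p$. The rank of $\mathrm{NS}(S)$ is the order of the pole of $\zeta(S,s)$ at $s=1$.*

**(b)** *Unconditionally, the Mordell–Weil group of the generic fibre of $S$ is $(\mathbf Z/N)^2$.*

### Previous work

Shioda [Sh1] determined the Néron–Severi rank and the Mordell–Weil group in characteristic zero, and treated $N=4$ in characteristic $p$.

For general $N$, Lodh [L, Theorem 1] proved (a), and proved (b) assuming (PS). Besides the Eichler–Shimura congruence, his proof uses the crystalline comparison theorem for $p$-adic étale cohomology and Faltings's Hodge–Tate decomposition for modular forms, applied to the Tate module of the Brauer group. It also uses Milne's results on Tate's conjecture and Shioda's computation of the torsion sections.

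Coleman and Edixhoven [CE, §3] had shown that semisimplicity of crystalline Frobenius excludes double roots of Hecke polynomials. This offers another route to (a), through newforms, Scholl's motives and the same comparison theorem. Ulmer [U], as reported in [CE, §1], showed that a failure of semisimplicity of $U_p$ in weight 3 would contradict the Birch–Swinnerton-Dyer conjecture over a function field. Part (b) is close in spirit to that result.

### What is new

The proof below takes place in the de Rham cohomology of the surface. A count of Hodge numbers replaces Faltings's decomposition. The elementary divisibility of Frobenius on 2-forms replaces the étale–crystalline comparison.

The main new step is the unconditional formula (4) for the Frobenius-fixed classes orthogonal to the zero section and the fibre components. It gives (a) at once. It also gives (b), rank and torsion together, and so removes (PS) from that half of Lodh's theorem. Part (a) keeps exactly his hypothesis. Section 5 recovers the other two results stated in the introduction of [L].

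The use of $\varphi+\varphi^{-1}$ together with duality comes from [L]. Lemma 2 is an analogue for surfaces of the weight-two argument in [CE, §2]. The count in Lemma 1 and the height computation in §4 follow Shioda [Sh1, Sh2].

## 2. Standard facts used

Since $p\equiv1\pmod N$, the prime $p$ is odd and $\mathbf Z_p$ contains the $N$-th roots of unity. Thus $S$ is the special fibre of a component $\pi:\mathcal E\to X$ of the universal curve over $\mathbf Z_p$, obtained by fixing the Weil pairing of the level structure.

### Modular curves ([DR, II, V–VII], [KMa, Chapters 10 and 13])

**(M1)** The schemes $X$ and $\mathcal E$ are smooth and projective over $\mathbf Z_p$, with geometrically connected fibres. The cusps are $c\geq 1$ disjoint sections of $X$, and over each lies a standard Néron $N$-gon. Over their complement $Y$ lies the universal elliptic curve $U\subset\mathcal E$. Let $\lambda$ be the conormal bundle of the zero section $O$. Then $\pi_*\mathcal O=\mathcal O$ and $R^1\pi_*\mathcal O=\lambda^{-1}$, and the Kodaira–Spencer map is an isomorphism $\lambda^{2}\cong\Omega^1_X(\text{cusps})$. These identities commute with base change.

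**(M2)** Let $Y'$ classify points $(E,\alpha)$ of $Y$ together with an isogeny $\psi:E\to E'$ of degree $p$. Then $Y'$ is finite and flat over $Y$. Its special fibre is reduced and has two components, each a copy of $Y_{\mathbf F_p}$. They parametrize the Frobenius isogenies $E\to E^{(p)}$ and the Verschiebung isogenies $E^{(p)}\to E$, with level structures $\alpha$ and $\alpha^{(p)}$ on the respective sources.

### Crystalline cohomology

**(C1)** For a smooth projective $\mathbf Z_p$-scheme, de Rham cohomology equals the crystalline cohomology of the special fibre. After inverting $p$, this identification respects cup products and Poincaré duality, and takes the class of a cycle to the class of its specialization [BO1, BO2, GM]. Frobenius has the same characteristic polynomial on crystalline and $\ell$-adic cohomology [KMe].

**(C2)** On $\Lambda=H^2_{\rm dR}(\mathcal E/\mathbf Z_p)$, the map $F^*$ sends the image of $H^0(\mathcal E,\Omega^2)$ into $p^2\Lambda$.

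This is the easy divisibility in Mazur's theory [Ma], and we recall the reason. Embed $\mathcal E$ in projective space. Let $\mathcal D$ be its completed divided power envelope, with divided power ideal $J$. By [BO1, Theorem 7.2], the second step of the Hodge filtration is computed by the subcomplex
$$J^{[2]}\to J\,\Omega^1_{\mathcal D}\to\Omega^2_{\mathcal D}\to\cdots.$$
The Frobenius lift $t_i\mapsto t_i^p$ is divisible by $p^j$ on $j$-forms. It sends $J$ into $p\mathcal D$, because $x^p=p!\,x^{[p]}$. It therefore sends $J^{[2]}$ into $p^2\mathcal D$, because $p^n/n!\in p^2\mathbf Z_p$ for $n\ge2$ and $p$ odd. So it is divisible by $p^2$ on the whole subcomplex.

## 3. Three properties of holomorphic 2-forms

The map $\varphi$ is $\mathbf Q_p$-linear. It preserves the intersection form on $H$, since $\deg F=p^2$. It fixes the class of every divisor on $S$, since $F^*$ raises line bundles to the $p$-th power.

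Put $r=2+c(N-1)$. Consider the following $r$ divisors on $\mathcal E$: the zero section $O$, the fibre $f$ over one cusp, and the components of the polygons that do not meet $O$. Their intersection matrix has one block $\left(\begin{smallmatrix}O^2&1\\1&0\end{smallmatrix}\right)$ and $c$ negative definite blocks of type $A_{N-1}$, so it is nondegenerate. Let $A\subset H$ be the span of their classes. It contains the class of every component of every polygon. Put
$$D=A^\perp,\qquad L=H^0(\mathcal E_{\mathbf Q_p},\Omega^2)=\mathrm{Fil}^2H .$$
Then $H=A\oplus D$, and $\varphi$ is the identity on $A$ and preserves $D$.

**Lemma 1.** *The two fibres of $\mathcal E/\mathbf Z_p$ have the same Hodge numbers, and $h^{1,1}=r$. The space $L$ lies in $D$ and is its own orthogonal complement in $D$.*

*Proof.* Work on either fibre. Let $g$ be the genus of $X$ and let $d=\deg\lambda$. By (M1), $2d=2g-2+c$. Also $d>0$, since the discriminant is a nonzero section of $\lambda^{12}$ vanishing at the cusps. The Leray spectral sequence, Riemann–Roch and Serre duality give
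$$h^{0,1}=g,\qquad h^{0,2}=h^{2,0}=d+g-1.$$

A global 1-form $\eta$ induces a relative 1-form on $U/Y$ that is killed by the Kodaira–Spencer map, and is therefore zero. So $\eta$ is a pullback over $Y$, and hence $\eta=\pi^*O^*\eta$ everywhere. Thus $h^{1,0}=g$.

The sum $\sum(-1)^{i+j}h^{i,j}$ is the same on both fibres. In characteristic zero it is the topological Euler characteristic, which is $Nc$. Using Serre duality for the remaining Hodge numbers, we get
$$h^{1,1}=Nc-2+4g-2(d+g-1)=Nc+2-c=r .$$

Hence $\dim D=2\dim L$. Finally, $L$ is orthogonal to $\mathrm{Fil}^1H$, which contains both $A$ and $L$. ∎

**Lemma 2.** *No nonzero element of $L$ is fixed by $\varphi$.*

*Proof.* The Hodge numbers of the two fibres agree, so all the modules $H^j(\mathcal E,\Omega^i)$ are free. The Hodge spectral sequence degenerates over $\mathbf Q_p$, and therefore over $\mathbf Z_p$. So $\Lambda$ is a lattice in $H$, and $L\cap\Lambda=H^0(\mathcal E,\Omega^2)$.

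A nonzero fixed $x\in L$ could be scaled to lie in $\Lambda\smallsetminus p\Lambda$. But then (C2) gives $x=\varphi x\in p\Lambda$, a contradiction. ∎

The third property is the Eichler–Shimura congruence (compare [De, §4]). We derive it from (M2), including the contribution of the cusps.

**Lemma 3.** *$(\varphi+\varphi^{-1})L\subset L$.*

*Proof.* A correspondence $z$ acts by $z^*x=\mathrm{pr}_{1*}([z]\cup\mathrm{pr}_2^*x)$, so the graph $\Gamma_F$ of $F$ acts by $F^*$.

Let $U'=U\times_YY'$. Define $a,b:U'\to U$ by
$$a(E,\alpha,\psi,P)=(E,\alpha,P),\qquad b(E,\alpha,\psi,P)=(E',\psi\alpha,\psi P).$$
Since $p\equiv1\pmod N$, the level structure $\psi\alpha$ has the same Weil pairing as $\alpha$, so $b$ is well defined. For the same reason, taking the dual isogeny is an involution of $Y'$ that exchanges source and target. Hence both $a$ and $b$ are finite.

Let $Z$ be the closure in $\mathcal E\times\mathcal E$ of the cycle $(a,b)_*[U']$. Let $M$ be the closure of the graph of multiplication $[p]:U\to U$. Correspondences in characteristic zero preserve the Hodge filtration. Also $[p]$ multiplies 2-forms by $p$, since it fixes the base and multiplies invariant differentials by $p$. Thus
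$$Z^*L\subset L,\qquad M^*x=px\quad(x\in L).\tag{1}$$

Let $\bar Z,\bar M$ be the specializations to $S\times S$. Specialization commutes with proper pushforward and with restriction to open sets [Fu, §20.3]. So over $U\times U$ we can compute $\bar Z$ from the two components in (M2).

- On the Frobenius component, $(a,b)=(1,F)$.
- The Verschiebung component is the family $E^{(p)}$ over $Y_{\mathbf F_p}$. Composing $(a,b)$ with the relative Frobenius $E\to E^{(p)}$, which has degree $p$, gives $(F,[p])$.

Therefore
$$p\bar Z=p\,\Gamma_F+(F\times1)_*\bar M+R,\tag{2}$$
where the cycle $R$ does not meet $U\times U$.

Let $B=S\smallsetminus U$ be the union of the polygons. The maps $a$, $b$ and $[p]$ are finite, so the cycles whose closures define $Z$ and $M$ are already closed in $U\times\mathcal E$ and in $\mathcal E\times U$. Also $F^{-1}(B)=B$ as a set. It follows that $R$ is supported on $B\times B$. Being two-dimensional, it is a combination of products $C\times C'$ of components of $B$. Such a product acts by $x\mapsto(x\cdot C')[C]$, so it kills $L\subset A^\perp$.

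Now apply (2) to $x\in L$, using (C1) and (1):
$$pZ^*x=pF^*x+F_*M^*x=p(F^*+F_*)x .$$
Since $F_*F^*=p^2$, we have $F_*=p\varphi^{-1}$. Hence
$$Z^*x=p(\varphi+\varphi^{-1})x\qquad(x\in L),\tag{3}$$
and (1) finishes the proof. ∎

## 4. Proof of the theorem

Put
$$u=\varphi+\varphi^{-1}-2=\varphi^{-1}(\varphi-1)^2 .$$
This operator is self-adjoint because $\varphi$ is an isometry, and it preserves $L$ by Lemma 3. Let $K=\ker(u|_L)$. Consider the maps
$$K\xrightarrow{\ \varphi-1\ }D^{\varphi=1}\xrightarrow{\ x\,\mapsto\,(x\,\cdot\,-)\ }(L/uL)^\vee .$$

The first is well defined because $(\varphi-1)^2K=0$. It is injective by Lemma 2.

The second is well defined because $x\cdot uy=ux\cdot y=0$ when $\varphi x=x$. An element of its kernel lies in $L$ by Lemma 1, so it is zero by Lemma 2.

The two outer spaces have the same dimension. Both injections are therefore bijections, and
$$\boxed{D^{\varphi=1}=(\varphi-1)K.}\tag{4}$$

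**Proof of (a).** Since $(\varphi-1)^2K=0$, hypothesis (PS) gives $(\varphi-1)K=0$. By (4), $\varphi-1$ is invertible on $D$. So $H^{\varphi=1}=A$, and $p$ is a root of multiplicity exactly $r$ of the characteristic polynomial of $F^*$ on $H$.

By (C1), the multiplicity on $\ell$-adic $H^2$ is also $r$. It is the order of the pole of $\zeta(S,s)$ at $s=1$, and it bounds the dimension of the Galois invariants in $H^2(S_{\overline{\mathbf F}_p},\mathbf Q_\ell(1))$. These invariants contain $\mathrm{NS}(S)\otimes\mathbf Q_\ell$, which contains our $r$ independent divisor classes. So those classes span both spaces. ∎

**Proof of (b).** By (4), every $x\in D^{\varphi=1}$ has the form $\varphi y-y$. Hence
$$x\cdot x=\varphi x\cdot\varphi y-x\cdot y=0.\tag{5}$$

Let $P$ be a section of $S\to X_{\mathbf F_p}$, and suppose that $Q=NP$ is not the zero section. Sections lie in the smooth locus of the fibration, whose component groups are killed by $N$. So $Q$ and $O$ meet the same component of every fibre. Translation by $Q$ is an automorphism of $S$, so $Q^2=O^2=-d$. Put
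$$m=d+Q\cdot O>0,\qquad x=[Q]-[O]-m[f].$$
The class $x$ is orthogonal to $O$ and to all fibre components, and it is a divisor class. So $x\in D^{\varphi=1}$. But $x\cdot x=-2m\ne0$, contradicting (5).

Thus $N$ kills every section. The level structure identifies the $N$-torsion of the generic fibre with $(\mathbf Z/N)^2$. ∎

## 5. Two complements

These are Corollary 1 and Theorem 2 of [L]. Neither is used above.

**Corollary.** *Fix $N$. Hypothesis (PS), and hence Tate's conjecture for $S$, holds for all primes $p\equiv1\pmod N$ outside a set of density zero.*

*Proof.* By §4, (PS) is equivalent to $K=0$. By (3), this says that $2p$ is not an eigenvalue of $Z^*$ on $L$.

Embed $\mathbf Q_p$ in $\mathbf C$. The holomorphic 2-forms are $h(\tau)\,d\tau\wedge dz$, where $h$ is a cusp form of weight 3 for $\Gamma(N)$ [Sh1, §6]. The $p+1$ isogenies are $(\tau,z)\mapsto(p\tau,pz)$ and $(\tau,z)\mapsto((\tau+Nj)/p,z)$ for $0\le j<p$. So $Z^*$ acts by
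$$h\longmapsto p^2h(p\tau)+\frac1p\sum_{j=0}^{p-1}h\Big(\frac{\tau+Nj}{p}\Big).$$
Under $h(\tau)\mapsto h(N\tau)$, this is the usual $T_p$ in weight 3 for $\Gamma_0(N^2)\cap\Gamma_1(N)$. Its eigenvalues are the coefficients $a_p$ of finitely many newforms, which do not depend on $p$.

For a newform without complex multiplication, the primes with $a_p=2p$ have density zero. See [Se, §7]; this is also immediate from the Sato–Tate theorem [BGHT].

For a weight 3 newform with complex multiplication, $a_p=0$ if $p$ is inert. If $p=\mathfrak p\bar{\mathfrak p}$ splits, then $a_p$ is a sum of two algebraic integers generating $\mathfrak p^2$ and $\bar{\mathfrak p}^2$, so it is prime to $p$. In neither case is $a_p=2p$. ∎

**Proposition.** *Let $p$ be any prime not dividing $N$, and let $\bar S$ be a component of $E(N)_{\overline{\mathbf F}_p}$. If its formal Brauer group has finite height $e$, then the Tate module $T_p\mathrm{Br}(\bar S)$ is zero.*

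*Proof.* Fact (M1) and the count in Lemma 1 hold over $W(\overline{\mathbf F}_p)$ for every $p\nmid N$. So the Picard number satisfies $\rho\ge r=b_2-2h^{0,2}$.

For finite height, the formula of Artin–Mazur and Illusie ([AM], [I, II.5]) reads
$$b_2-2e=\rho+\operatorname{rank}T_p\mathrm{Br}(\bar S).$$
Both sides are the dimension of the slope-one part of $H^2_{\rm cris}$. The height $e$ is at least the dimension $h^{0,2}$ of the formal group. So the left side is at most $\rho$, and the torsion-free module $T_p\mathrm{Br}(\bar S)$ has rank zero. ∎

## References

[AM] M. Artin, B. Mazur, *Formal groups arising from algebraic varieties*, Ann. Sci. ÉNS 10 (1977).

[BGHT] T. Barnet-Lamb, D. Geraghty, M. Harris, R. Taylor, *A family of Calabi–Yau varieties and potential automorphy II*, Publ. RIMS 47 (2011).

[BO1] P. Berthelot, A. Ogus, *Notes on Crystalline Cohomology*, Princeton, 1978.

[BO2] P. Berthelot, A. Ogus, *F-isocrystals and de Rham cohomology I*, Invent. Math. 72 (1983).

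[CE] R. Coleman, B. Edixhoven, *On the semi-simplicity of the $U_p$-operator on modular forms*, Math. Ann. 310 (1998).

[De] P. Deligne, *Formes modulaires et représentations $\ell$-adiques*, Sém. Bourbaki 355 (1969).

[DR] P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349, 1973.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GM] H. Gillet, W. Messing, *Cycle classes and Riemann–Roch for crystalline cohomology*, Duke Math. J. 55 (1987).

[I] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. ÉNS 12 (1979).

[KMa] N. Katz, B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton, 1985.

[KMe] N. Katz, W. Messing, *Some consequences of the Riemann hypothesis for varieties over finite fields*, Invent. Math. 23 (1974).

[L] R. Lodh, *On Tate's conjecture for elliptic modular surfaces over finite fields*, arXiv:1310.5026 (2013).

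[Ma] B. Mazur, *Frobenius and the Hodge filtration*, Bull. AMS 78 (1972); *Frobenius and the Hodge filtration (estimates)*, Ann. of Math. 98 (1973).

[Se] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981).

[Sh1] T. Shioda, *On elliptic modular surfaces*, J. Math. Soc. Japan 24 (1972).

[Sh2] T. Shioda, *On the Mordell–Weil lattices*, Comment. Math. Univ. St. Pauli 39 (1990).

[U] D. Ulmer, *A construction of local points on elliptic curves over modular curves*, Internat. Math. Res. Notices (1995).
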